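\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\X}{\mathbf P^2}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\fm}{\mathfrak m}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\reg}{\operatorname{reg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{subsct}[theorem]{}

\begin{document}
\title{Bounds on leaves of plane foliations via one polar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Esteves and Kleiman bounded the degree of an algebraic leaf of a foliation of
the projective plane in two ways: by the regularity of its singular locus, and
by its total Tjurina number and its number of non-quasi-homogeneous
singularities. This note gives a short proof of both theorems, including their
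assertions about equality. The proof rests on unique factorization and on a
count of forms on one polar of the leaf. It uses no duality.
\end{abstract}

\maketitle

\section{Introduction}

How large can the degree $d$ of a reduced curve $C\subset\X$ be, if $C$ is a
leaf of a foliation of degree $m$? The question goes back to Poincar\'e
\cite{P}, and any answer must involve more than $m$. For instance, Cerveau and
Lins Neto \cite{CL} proved $d\le m+2$ when $C$ has only nodes. Du Plessis and
Wall \cite{dPW} allowed arbitrary singularities, and measured them by the
total Tjurina number $\tau$.

Esteves and Kleiman \cite{EK} brought in the Castelnuovo--Mumford regularity
$\sigma$ of the singular locus $\Sigma$ of $C$. Set $\rho:=\sigma-d+2$. Their
first theorem, Theorem~2.5 both there and here, says that
$$d\le m+1+\max(\rho,0),$$
and that $d=m+1+\rho$ when $d\ge2m+2$ and the singularities of the foliation
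are isolated. Their second, Theorem~3.2 both there and here, says that
$$(d-1)(d-m-1)+u\le\tau,$$
where $u$ counts the singular points that are not quasi-homogeneous; it also
determines $\sigma$ in the case of equality. For related bounds in higher
space, see \cite{CE} and \cite{CHPSU}.

Later work offers other routes to parts of these results. The shortest route
to the first theorem that we know of passes through Dimca's theorem
\cite{Di}, Theorem~3.1, on the relations among the partial derivatives of the
equation of $C$. That theorem rests on the Cayley--Bacharach theorem for
schemes, so on Gorenstein duality. Ellia \cite{El} proved the second
inequality, without the term $u$, by means of linkage and vector bundles.

The present note derives both theorems from one observation, Lemma~2.3. Let
$F$ define $C$. The foliation yields a relation $aF_x+bF_y+cF_z=0$. So, on the
polar $F_z=0$, the pairs $(F_x,F_y)$ and $(b,-a)$ are proportional. If $a$ and
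$b$ are coprime, then the two pairs generate isomorphic ideals. Hence the
Hilbert function of $\Sigma$ can be read off from that of the scheme
$Z$ defined by $a=b=F_z=0$. The values of the latter at $d-4$ and $d-3$ give
the first theorem. Its eventual value gives the second, because $Z$ contains
the $u$ points in question.

The idea of working on a polar is taken from \cite{EK}, Lemma~3.1, where a map
from the ideal of $\Sigma$ is produced by duality, and the polar has to be
irreducible. Here the map is written down, and the polar may be reducible or
nonreduced. Remark~3.3 compares the proofs further and records other debts.

The ground field $k$ is algebraically closed. In Section~2, its characteristic
is arbitrary, provided $d\ne0$ in $k$. In Section~3, the characteristic is
$0$, and, as in \cite{EK}, Saito's criterion serves to recognize
quasi-homogeneous points. Otherwise, only textbook facts are used.

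\section{The bound by the regularity}

\begin{subsct}\emph{Foliations and relations.}
Set $R:=k[x,y,z]$. Let $C\subset\X$ be a reduced curve, defined by a form $F$
of degree $d$ with $d\ne0$ in $k$. On the chart $z=1$, set $f:=F(x,y,1)$.
There, the \emph{singular locus} $\Sigma$ of $C$ has ideal $(f,f_x,f_y)$, and
Euler's formula reads
$$F_z=d\cdot f-xf_x-yf_y.\eqno(2.1.1)$$
The other charts are similar. So $\Sigma$ is the scheme $V(F_x,F_y,F_z)$. It
is finite as $C$ is reduced; so the three partials have no common factor. Set
$$n:=d-1,\qquad\tau:=\deg\Sigma,\qquad\sigma:=\reg\Sigma,\qquad
\rho:=\sigma-n+1.$$

A \emph{foliation of degree $m$} is a nonzero map
$\eta\colon\Omega^1_{\X}\to\cO_{\X}(m-1)$. Its \emph{singular locus} $S$ is
its scheme of zeros. The curve $C$ is a \emph{leaf} if $\eta|C$ factors
through $\Omega^1_C$ and $S$ contains no component of $C$.

Assume $C$ is a leaf. The following translation is standard; compare
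\cite{AF}, Lemma~4.1. By the Euler sequence, $\eta$ is induced by a derivation
$D=a\partial_x+b\partial_y+c\partial_z$ with $a,b,c\in R_m$, and we may add to
$D$ any multiple of $E:=x\partial_x+y\partial_y+z\partial_z$ of the same
degree. On the chart $z=1$, the map $\eta$ is a vector field $\delta$, and
(2.1.1) gives its effect on $f$:
$$\delta=(a-xc)\partial_x+(b-yc)\partial_y,\qquad
\delta f=DF-d\cdot cf.\eqno(2.1.2)$$
Since $C$ is a leaf, $\delta f\in(f)$, and likewise on the other charts. So
$DF=GF$ for some form $G$. Replacing $D$ by $D-(G/d)E$, we get
$$aF_x+bF_y+cF_z=0.\eqno(2.1.3)$$
Here $(a,b,c)\ne0$ as $\eta\ne0$. Divide $a,b,c$ by their greatest common
divisor, keep the names, and let $r$ be their new degree. The zeros of that
divisor lie in $S$. Hence
$$0\le r\le m,\quad\text{and $r=m$ if $S$ is finite.}\eqno(2.1.4)$$
\end{subsct}

\begin{subsct}\emph{Hilbert functions.}
Given a finite subscheme $T\subset\X$ and an integer $t$, let $h_T(t)$ be the
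rank of the restriction map $R_t\to\HH^0(\cO_T(t))$. Call $T$
\emph{$t$-independent} if this map is onto, that is, if $h_T(t)=\deg T$. Then
every subscheme of $T$ is $t$-independent too. The regularity $\reg T$ is, by
definition, that of the ideal sheaf of $T$. For nonempty $T$, it has this
familiar description:
$$\text{$T$ is $t$-independent if and only if $t\ge\reg T-1$.}\eqno(2.2.1)$$

Let $a,b$ be coprime forms of degree $r$. By Max Noether's theorem, a form
lies in the ideal $(a,b)$ if it does so locally at every point of $\X$. Also,
$R/(a,b)$ has Hilbert series $(1+s+\dots+s^{r-1})^2/(1-s)$. Hence
$$\text{$V(a,b)$ is $t$-independent for $t\ge2r-2$.}\eqno(2.2.2)$$
If $r=0$, then $V(a,b)$ is empty, and (2.2.2) is trivial.
\end{subsct}

\begin{lemma}
In the setup of \S~2.1, assume $r<n$. Then the coordinates can be chosen so
that $a,b$ are coprime and $F_z\ne0$. In such coordinates, set $M:=V(F_z)$ and
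$Z:=V(a,b,F_z)$. Then the ideal sheaves of $\Sigma$ and $Z$ on $M$ satisfy
$$\cI_{\Sigma,M}(n)\cong\cI_{Z,M}(r).$$
\end{lemma}

\begin{proof}
Take a line $L$ missing the finite set $V(a,b,c)$. Then $(a:b:c)$ maps $L$
onto a curve or a point. Take $Q=(q_1:q_2:q_3)$ off this image and with
$q_1F_x+q_2F_y+q_3F_z\ne0$. Change coordinates so that $Q=(0:0:1)$; note that
$(a,b,c)$ transforms as $(x,y,z)$ does. Then $F_z\ne0$. Also, $a,b$ have no
common zero on $L$. As every curve meets $L$, they are coprime.

Given $p,q\in R$, set $\Gamma:=pF_x+qF_y$ and $\Delta:=pb-qa$. By (2.1.3),
$$a\Gamma\equiv-F_y\Delta\quad\text{and}\quad b\Gamma\equiv F_x\Delta
\pmod{F_z}.$$
If $F_z$ divides $\Delta$, then it divides $\gcd(a\Gamma,b\Gamma)=\Gamma$. If
$F_z$ divides $\Gamma$, then it divides
$\gcd(F_x\Delta,F_y\Delta,F_z\Delta)=\Delta$. Set $A:=R/(F_z)$. We have shown
that the two maps
$$(F_x,F_y)\colon A^2\to A(n)\quad\text{and}\quad(b,-a)\colon A^2\to A(r)$$
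have the same kernel. So their images are isomorphic graded modules. The
associated sheaves are $\cI_{\Sigma,M}(n)$ and $\cI_{Z,M}(r)$.
\end{proof}

\begin{proposition}
In the setup of Lemma~2.3, set $e:=n-r\ge1$. Then
$$\tau=ne+\deg Z\quad\text{and}\quad\rho\ge e.$$
Moreover, $\rho=e$ if and only if $Z$ is $(n-2)$-independent.
\end{proposition}

\begin{proof}
As $M$ is a plane curve, $\HH^0(\cO_M(t))=A_t$ for all $t$. So
$h_T(t)=\dim A_t-\dim\HH^0(\cI_{T,M}(t))$ for any finite $T\subset M$. Hence
Lemma~2.3 yields
$$h_\Sigma(t+e)-h_Z(t)=\dim A_{t+e}-\dim A_t.$$
Now, $M$ has degree $n$, so $\dim A_i-\dim A_{i-1}=\min(i+1,n)$ for $i\ge-1$.
Summing over $i=t+1,\dots,t+e$, we get
$$h_\Sigma(t+e)=h_Z(t)+\begin{cases}ne,&\text{if }t\ge n-2;\\
ne-1,&\text{if }t=n-3.\end{cases}\eqno(2.4.1)$$

Take $t$ large. Then (2.4.1) gives $\tau=ne+\deg Z$; in particular, $\Sigma$
is nonempty. Take $t=n-3$. Then $h_\Sigma(n-3+e)\le\deg Z+ne-1<\tau$. So
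$n-3+e<\sigma-1$ by (2.2.1); that is, $\rho\ge e$. Finally, take $t=n-2$. We
find that $Z$ is $(n-2)$-independent if and only if $\Sigma$ is
$(n-2+e)$-independent. By (2.2.1), the latter condition means $\rho\le e$.
\end{proof}

\begin{theorem}[Esteves--Kleiman]
Let $C\subset\X$ be a reduced curve whose degree $d$ is nonzero in $k$. Let
$\sigma$ be the regularity of its singular locus, and set $\rho:=\sigma-d+2$.
Suppose $C$ is a leaf of a foliation of degree $m$ with singular locus $S$.
Then
$$d\le m+1+\max(\rho,0).$$
Moreover, $d=m+1+\rho$ if $S$ is finite and $d\ge\max(2,2m+1)$, so in
particular if $S$ is finite and $d\ge2m+2$.
\end{theorem}

\begin{proof}
If $d\le m+1$, then the first assertion is trivial and the second is vacuous.
So assume $d\ge m+2$. Then $r\le m<n$, and Proposition~2.4 gives
$$\rho\ge n-r\ge d-1-m>0.$$
The first assertion follows.

Suppose $S$ is finite and $d\ge2m+1$. Then $r=m$ by (2.1.4), and so
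$n-2\ge2r-2$. As $Z\subset V(a,b)$, it follows from (2.2.2) that $Z$ is
$(n-2)$-independent. Hence $\rho=n-r=d-1-m$ by Proposition~2.4.
\end{proof}

\section{The bound by the total Tjurina number}

From now on, the characteristic is $0$. A singular point $P$ of $C$ is
\emph{quasi-homogeneous} if, in suitable formal coordinates at $P$, the curve
is defined by a weighted-homogeneous polynomial. By Saito's criterion
\cite{Sa}, p.~123, this condition holds if and only if $f\in(f_x,f_y)$ in
$\cO_{\X,P}$. Let $\fm_P$ denote the maximal ideal of $\cO_{\X,P}$.

\begin{lemma}
In the setup of \S~2.1, suppose $P\in\Sigma$ is not quasi-homogeneous. Then
the ideal $J$ of $\Sigma$ in $\cO_{\X,P}$ lies in $\fm_P^2$, and $a,b,c$ all
vanish at $P$.
\end{lemma}

\begin{proof}
Neither assertion depends on the coordinates, so assume $P=(0:0:1)$. A double
point has a formal equation $y^2+x^j=0$, and so is quasi-homogeneous. Hence
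$f\in\fm_P^3$, and $J=(f,f_x,f_y)\subset\fm_P^2$.

Define $\delta$ by (2.1.2). Then $\delta f=-d\cdot cf$ by (2.1.3). So
$cf\in(f_x,f_y)$, and Saito's criterion forces $c(P)=0$. Next,
$\delta J\subset J$, because $\delta f\in(f)$, because
$$\delta(f_x)=(\delta f)_x-(\delta x)_xf_x-(\delta y)_xf_y\in J,$$
and because $\delta(f_y)\in J$ similarly. As $J$ is $\fm_P$-primary, there is
an $N\ge1$ with $x^N\in J$ and $x^{N-1}\notin J$. Then
$Nx^{N-1}\delta x\in J$. So $\delta x=a-xc$ is not a unit; that is, $a(P)=0$.
By symmetry, $b(P)=0$.
\end{proof}

\begin{theorem}[du Plessis--Wall, Esteves--Kleiman]
In characteristic $0$, let $C\subset\X$ be a reduced curve of degree $d\ge2$
that is a leaf of a foliation of degree $m$. Let $\tau$ and $\sigma$ be the
degree and the regularity of its singular locus, and $u$ the number of its
singular points that are not quasi-homogeneous. Then
$$(d-1)(d-m-1)+u\le\tau.$$
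In the case of equality, either $C$ is smooth and $d=m+1$, or else $d>m+1$ and
$\sigma=2d-m-3$.
\end{theorem}

\begin{proof}
By Lemma~3.1, each of the $u$ points contributes at least $3$ to $\tau$. So
$\tau\ge3u$. Hence, if $d\le m+1$, then the inequality holds, and equality
forces $d=m+1$ and $\tau=0$.

Assume $d\ge m+2$, and choose coordinates as in Lemma~2.3. By Lemma~3.1, the
$u$ points lie in $Z$. So Proposition~2.4 yields the inequality:
$$\tau=n(n-r)+\deg Z\ge n(n-m)+u.$$

Suppose equality holds. Then $r=m$, and $Z$ is reduced and consists of the $u$
points. It suffices to prove $u\le r$. Indeed, then $u\le n-1$; so, for each
point of $Z$, some product of $n-2$ linear forms vanishes at all the other
points, but not at that one. Thus $Z$ is $(n-2)$-independent, and
Proposition~2.4 gives $\rho=n-m$, or $\sigma=2d-m-3$.

At a point $P\in Z$, we have $(a,b,F_z)=\fm_P$ as $Z$ is reduced. Also
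$F_z\in\fm_P^2$ and $c\in\fm_P$ by Lemma~3.1. So, by Nakayama's lemma,
$$c\in(a,b)=\fm_P.\eqno(3.2.1)$$
At a point off $Z$, one of $a,b,F_z$ is a unit, and so $c\in(a,b)$ there too
by (2.1.3). By Noether's theorem, $c=\alpha a+\beta b$ with
$\alpha,\beta\in k$. Replace the coordinate $z$ by $z-\alpha x-\beta y$. Then
$c$ becomes $0$, while $a$ and $b$ are unchanged.

Suppose some $P\in Z$ lies in the chart $z=1$. Then $af_x=-bf_y$. Now, $f_x$
and $f_y$ are coprime in $\cO_{\X,P}$; otherwise, both would vanish on an
irreducible curve through $P$, so $f$ would be constant on this curve, and the
curve would lie in $\Sigma$. Hence $f_y$ divides $a$, and $f_x$ divides $b$.
So $(a,b)\subset\fm_P^2$ by Lemma~3.1, contrary to (3.2.1). Thus $Z$ lies on
the line $z=0$. One of the coprime forms $a,b$ does not vanish identically on
this line, and so $u\le r$.
\end{proof}

\begin{remark}
The proofs above never use the hypothesis that $S$ contains no component of
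$C$. So both theorems hold whenever $\eta|C$ factors through $\Omega^1_C$,
which is essentially the setting of du Plessis and Wall; see \cite{EK},
Remark~3.4. Also, when $d>m+1$ and equality holds in Theorem~3.2, we found
that the $u$ points are collinear and that $u\le m$.

Lemma~2.3 is the analogue on $M$ of an isomorphism on $C$ used in \cite{EK},
namely, $\cI_{\Sigma,C}(d-3)\cong\cI_{S\cap C,C}(m-1)$. Moving to the polar
has two advantages. First, on $C$, the two twists differ by $d-m-2$, which
vanishes in the borderline case $d=m+2$; that case is covered in \cite{EK} by
a result on Pfaff equations, \cite{EK2}, Corollary~4.5. On $M$, the twists
differ by $e\ge1$, and there is no borderline case. Second, the assertion of
equality in \cite{EK} requires the regularity of $S$, which is computed from
the cohomology of the twists of $\Omega^1_{\X}$. Here the complete
intersection $V(a,b)$ takes the place of $S$.

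For the second theorem, \cite{EK} uses in addition Bertini's theorem, the
irreducibility of the general polar of a curve that is not a cone, duality on
that polar, and a theorem of Lipman or a formula of Teissier. None of these is
needed here. But the way $u$ enters is the same as there: the $u$ points lie
in the support of the cokernel of a map from $\cI_{\Sigma,M}$ to an invertible
sheaf.

The route to Theorem~2.5 mentioned in the introduction runs as follows, over
$\mathbf C$. Let $r_0$ be the least degree of a nonzero relation (2.1.3). If
$r_0<n$, then \cite{Di}, Theorem~3.1, yields $\rho=n-r_0$; compare also
\cite{EU}, Section~5. And, if $S$ is finite and $d\ge2m+1$, then $r_0=m$ by
the comparison of two relations in \cite{dPW}, Corollary~3.1.1. The single
count (2.4.1) replaces both steps, along with the duality behind the first,
and it gives $\tau$ as well.

Two devices used above are borrowed. An isomorphism like that in Lemma~2.3 is
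known as an elementary biliaison \cite{H}, and its use to compare Hilbert
functions is standard in that theory. The vanishing of $a,b,c$ in Lemma~3.1 is
one direction of the criterion for quasi-homogeneity due to Andrade, Beorchia,
Dimca and Mir\'o-Roig \cite{ABDM}; the proof given here, with an ideal stable
under a derivation, is in the manner of Seidenberg \cite{Se}.
\end{remark}

\begin{thebibliography}{CHPSU}

\bibitem[ABDM]{ABDM} A. V. Andrade, V. Beorchia, A. Dimca and R. M.
Mir\'o-Roig, \emph{Quasi-homogeneous singularities of projective hypersurfaces
and Jacobian syzygies}, arXiv:2502.06290.

\bibitem[AF]{AF} A. V. Andrade and A. Fern\'andez-P\'erez, \emph{Freeness of
plane curves and singular schemes of foliations}, arXiv:2612.07904.

\bibitem[CL]{CL} D. Cerveau and A. Lins Neto, \emph{Holomorphic foliations in
$\mathbf{CP}(2)$ having an invariant algebraic curve}, Ann. Inst. Fourier
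\textbf{41} (1991), 883--903.

\bibitem[CHPSU]{CHPSU} M. Chardin, S. H. Hassanzadeh, C. Polini, A. Simis and
B. Ulrich, \emph{Bounds on the degrees of vector fields}, arXiv:2403.09870.

\bibitem[CE]{CE} J. D. A. S. Cruz and E. Esteves, \emph{Regularity of
subschemes invariant under Pfaff fields on projective spaces},
arXiv:0902.2322.

\bibitem[Di]{Di} A. Dimca, \emph{Syzygies of Jacobian ideals and defects of
linear systems}, arXiv:1210.1795.

\bibitem[dPW]{dPW} A. A. du Plessis and C. T. C. Wall, \emph{Application of
the theory of the discriminant to highly singular plane curves}, Math. Proc.
Cambridge Philos. Soc. \textbf{126} (1999), 259--266.

\bibitem[EU]{EU} D. Eisenbud and B. Ulrich, \emph{The regularity of the
conductor}, arXiv:1302.5752.

\bibitem[El]{El} Ph. Ellia, \emph{Quasi complete intersections and global
Tjurina number of plane curves}, arXiv:1901.00809.

\bibitem[EK]{EK} E. Esteves and S. Kleiman, \emph{Bounds on leaves of
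foliations of the plane}, Contemp. Math. \textbf{354} (2004), 57--67;
arXiv:math/0304147.

\bibitem[EK2]{EK2} E. Esteves and S. Kleiman, \emph{Bounding solutions of
Pfaff equations}, arXiv:math/0304148.

\bibitem[H]{H} R. Hartshorne, \emph{Generalized divisors on Gorenstein
schemes}, K-Theory \textbf{8} (1994), 287--339.

\bibitem[P]{P} H. Poincar\'e, \emph{Sur l'int\'egration alg\'ebrique des
\'equations diff\'erentielles du premier ordre et du premier degr\'e}, Rend.
Circ. Mat. Palermo \textbf{5} (1891), 161--191.

\bibitem[Sa]{Sa} K. Saito, \emph{Quasihomogene isolierte Singularit\"aten von
Hyperfl\"achen}, Invent. Math. \textbf{14} (1971), 123--142.

\bibitem[Se]{Se} A. Seidenberg, \emph{Differential ideals in rings of finitely
generated type}, Amer. J. Math. \textbf{89} (1967), 22--42.

\end{thebibliography}
\end{document}
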